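\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}
\title{Huberman-Rudnick scaling law for the quasi-periodic route to chaos and robustness of the critical length scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Huberman-Rudnick scaling law from period doubling to the quasi-periodic route to chaos, answering a question of Afsar and Tirnakli. For the sine-circle map with nonlinearity $K=1+\varepsilon$ and any winding number of bounded type, we prove that the envelope of the Lyapunov exponent, the topological entropy and the square root of the width of the rotation interval are all of exact order $1/q_N$. Here $q_N$ is the time at which the critical orbit at $K=1$ makes a closest return of size about $\sqrt\varepsilon$. For quadratic irrationals this is a power law in $\varepsilon$, with exponent about $0.949$ at the golden mean. The lower bound on the envelope is realized, for every small $\varepsilon$, by an absolutely continuous invariant measure.
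\end{abstract}

\maketitle

\section{Introduction}

Two of the standard ways in which a dissipative system becomes chaotic are the period-doubling cascade and the breakdown of quasi-periodic motion. For the first, Huberman and Rudnick \cite{HR} found that the envelope of the Lyapunov exponent of the logistic map $x_{t+1}=1-ax_t^2$ grows beyond the threshold $a_c$ as
\begin{equation}
\lambda=\lambda_0\,(a-a_c)^{\ln2/\ln\delta},
\label{HR}
\end{equation}
where $\delta$ is the Feigenbaum constant. Afsar and Tirnakli \cite{AT} extended this law, on numerical evidence, to the cascade in each window of period $s$. In their form, $1/\lambda$ is proportional to the band return time $s2^n$ and the distance to the threshold is proportional to $\delta^{-n}$. They used the law to choose the lengths of sums of iterates, and they left open the corresponding law for the quasi-periodic route.

The standard model of that route is the sine-circle map, which we write as a map of the real line,
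\begin{equation}
x_{t+1}=F(x_t)=x_t+\Omega-\frac{K}{2\pi}\sin 2\pi x_t .
\end{equation}
For $K\le1$ it is invertible, and all orbits have the same winding number $\lim x_t/t$. Fix an irrational $\rho\in(0,1)$ with convergents $p_n/q_n$. At $K=1$ exactly one value $\Omega_c$ gives winding number $\rho$, and we call this critical map $f$. For any circle homeomorphism $H$ with winding number $\rho$, the closest returns of the origin have lengths
\begin{equation}
\ell_n(H)=|H^{q_n}(0)-p_n| .
\end{equation}

For the golden mean, Shenker \cite{Shenker} found numerically that $\ell_n(f)\propto\alpha^{-n}$ with $\alpha=1.28857\ldots$. The renormalization theory of Refs.~\cite{FKS,ORSS} assigns the eigenvalue $\alpha^2$ to $K-1$. Each renormalization step multiplies time by $\gamma=1.618\ldots$, so this theory leads one to expect rates proportional to $(K-1)^{\ln\gamma/(2\ln\alpha)}$. The rotation interval and the entropy beyond $K=1$ were studied in Refs.~\cite{GGT,MT,Boyland}, and the entropy is known to be positive there as soon as some orbit has an irrational winding number. Convergence of renormalization on the line $K=1$ was proved by de Faria and de Melo \cite{dFdM}. Goncharuk and Yampolsky \cite{GY} extended the renormalization operator off this line and applied it to the smoothness of Arnold tongues. We know of no earlier proof of the order of magnitude of either the entropy or the Lyapunov exponent. The second does not follow from the first, since positive entropy is compatible with almost every orbit being attracted to a stable cycle.

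This paper has two aims. The first is to prove the scaling law, with matching upper and lower bounds, for all winding numbers of bounded type (Sec.~II). The second is to establish the two facts on which it rests: the critical length scales survive in the non-invertible regime (Sec.~III), and chaotic attractors of the corresponding period exist there (Sec.~IV).

\section{Generalization of the scaling law to the quasi-periodic route}

Let $K=1+\varepsilon$ with $\varepsilon>0$ small, and let the partial quotients of $\rho$ be at most $A$. The letter $C$ denotes constants depending only on $A$, and $X\asymp Y$ means $1/C\le X/Y\le C$. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$. The number $\theta_n=q_n\rho-p_n$ has sign $(-1)^n$, and
\begin{equation}
|\theta_n|\asymp\frac1{q_n},\qquad
\|j\rho\|\ge|\theta_{n-1}|\ge|\theta_n|+|\theta_{n+1}|\quad(0<j<q_n).
\label{cf}
\end{equation}

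For $K>1$ the winding numbers of the orbits fill a closed interval $[\rho_-,\rho_+]$. Its endpoints are the winding numbers of the nondecreasing maps
\[
F_-(x)=\min_{x'\ge x}F(x'),\qquad F_+(x)=\max_{x'\le x}F(x'),
\]
and they are continuous and nondecreasing in $\Omega$ \cite{ALM}. The route to chaos at fixed winding number continues into the tongue
\[
\mathcal T(\varepsilon)=\{\Omega:\rho_-\le\rho\le\rho_+\}=[\Omega_1,\Omega_2],
\qquad \rho_+(\Omega_1)=\rho=\rho_-(\Omega_2),
\]
which shrinks to $\Omega_c$ as $\varepsilon\to0$. Let $h$ be the topological entropy. As in Eq.~(\ref{HR}), stable windows force us to consider the envelope of the Lyapunov exponent,
\[
\Lambda(\varepsilon)=\sup_{\Omega\in\mathcal T(\varepsilon)}\
\operatorname*{ess\,sup}_x\ \limsup_{t\to\infty}\frac1t\ln|(F^t)'(x)| .
\]
The essential supremum is over Lebesgue measure, so repellers of measure zero do not contribute.

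\medskip
\noindent\textbf{Theorem.} \emph{Let $N$ be the largest $n$ with $\ell_n(f)\ge\sqrt\varepsilon$. For $0<\varepsilon<\varepsilon_0(A)$ and every $\Omega\in\mathcal T(\varepsilon)$,}
\begin{equation}
\Lambda(\varepsilon)\asymp h\asymp(\rho_+-\rho_-)^{1/2}\asymp\frac1{q_N}.
\label{law}
\end{equation}
\emph{For each such $\varepsilon$, some $\Omega\in\mathcal T(\varepsilon)$ has an ergodic absolutely continuous invariant measure with Lyapunov exponent $\asymp1/q_N$.}
\medskip

\emph{Invertible models.} Since $F'=2K\sin^2\pi x-\varepsilon$, there are critical points $\pm c$ with $c\sim\sqrt{\varepsilon/2}/\pi$. Put $y_\pm=F(\mp c)$, and define $b\in(c,1/2)$ by $F(b)=y_+$. Then $F(-b)=y_-$, and Taylor expansion gives $b\sim2c$ and $y_+-y_-\sim\frac43\varepsilon c$. Set
\[
U=[-b,b],\qquad Z=[-2b,2b].
\]

Let $\mathcal C$ be the class of piecewise smooth lifts of circle homeomorphisms with $H'=w\sin^2\pi x$, where $1/B\le w\le B$ and the variation of $w$ over a period is at most $B$. Here $B$ is a large absolute constant. We call $H\in\mathcal C$ a \emph{model} of $F$ if it has winding number $\rho$ and equals $F$ outside $Z+\mathbb Z$.

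Let $H_0$ equal $F$ outside $U+\mathbb Z$, and let $H_0'=w_0\sin^2\pi x$ on $U$, with the constant $w_0$ fixed by continuity. Then $w_0\to1/2$ as $\varepsilon\to0$. Outside $U$ we have $w=2K-\varepsilon/\sin^2\pi x\ge1$, so $H_0\in\mathcal C$. The odd function $F-H_0$ vanishes at $0$ and $b$ and is convex between them. Hence $H_0\ge F$ on $[0,b]$ and $H_0\le F$ on $[-b,0]$. Together with $H_0(U)=[y_-,y_+]$, this gives
\begin{equation}
F_-\le H_0\le F_+ .
\label{sandwich}
\end{equation}

Next let $\Theta_\pm$ be the homeomorphism that is the identity outside $F(Z)+\mathbb Z$, sends $y_\mp$ to $y_\pm$, and is affine on the two parts of $F(Z)$ on either side of $y_\mp$. Its slopes are $\asymp1$. We have $\Theta_-H_0\le F_-$ and $\Theta_+H_0\ge F_+$. If $\Omega\in\mathcal T(\varepsilon)$, some convex combination of these two maps therefore has winding number $\rho$. Thus every map in the tongue has a model.

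The following two statements are proved in Secs.~III and IV.

\medskip
\noindent\textbf{Proposition 1.} \emph{Every model satisfies $\ell_N(H)\asymp\sqrt\varepsilon$. There is $k_0=k_0(A)$ such that $\ell_n(H)>2b$ for $n\le N-k_0+1$ and $\ell_n(H)<b$ for $n\ge N+k_0$.}

\medskip
\noindent\textbf{Proposition 2.} \emph{There is an absolute integer $M$ with the following property for all small $\varepsilon$. If $P/Q$ is a reduced fraction with $Q\ge2$ and $\rho<P/Q<\rho_+(\Omega_2)$, then some $\Omega\in\mathcal T(\varepsilon)$ has an ergodic absolutely continuous invariant measure with Lyapunov exponent at least $1/[2(M+1)Q]$.}
\medskip

\emph{Counting preimages.} The integral $\int_0^1|(F^t)'|\,dx$ is the mean number of preimages of a point of the circle under $F^t$. By the theorem of Misiurewicz and Szlenk \cite{MS}, its exponential growth rate is $h$. This gives the known bound \cite{ALM}
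\begin{equation}
\rho_-<p/q<\rho_+\quad\Longrightarrow\quad h\ge\frac{\ln3}{q}.
\label{three}
\end{equation}
Indeed, the upper and lower monotone maps of $F^q-p$ then lie strictly above and strictly below the identity, so every point has at least three preimages under $F^q$.

\emph{Upper bounds.} Let $H$ be a model of $F$ and put $n=N-k_0$. By Proposition~1, $Z$ lies strictly between $H^{q_n}(0)-p_n$ and $H^{q_{n+1}}(0)-p_{n+1}$. By Eq.~(\ref{cf}), no point of $Z$ returns to $Z$ (mod 1) under $H$ in fewer than $q_n$ steps. The same holds for $F$, because $F(Z)=H(Z)$ and $F=H$ outside $Z$.

If a point has several preimages under $F$, it has at most three, and all lie in $U$. A backward orbit can therefore branch only once in $q_n$ steps, and
\[
\int_0^1|(F^t)'|\,dx\le3^{\lceil t/q_n\rceil}.
\]
Hence $h\le\ln3/q_n$. Markov's inequality and the Borel-Cantelli lemma give the same bound for the Lyapunov exponent of almost every point, so $\Lambda\le\ln3/q_n$.

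By Eq.~(\ref{three}), neither $p_{n-1}/q_{n-1}$ nor $p_{n-2}/q_{n-2}$ is interior to the rotation interval. They lie on opposite sides of $\rho$, so $\rho_+-\rho_-\le1/(q_{n-1}q_{n-2})$.

\emph{Lower bounds.} Choose $\Omega_*$ so that $H_0$ has winding number $\rho$, and call this model $H_*$. By Eq.~(\ref{sandwich}), $\Omega_*\in\mathcal T(\varepsilon)$. For $\Omega\ge\Omega_*$ we have $F_+\ge H_*$ and $F_+(0)=y_+\ge H_*(b)$. Let $m$ be the even one of $N+k_0$ and $N+k_0+1$. Then $0<H_*^{q_m}(0)-p_m<b$, and so
\[
F_+^{q_{m+1}}(0)\ge H_*^{q_{m+1}}(b)\ge H_*^{q_m+q_{m+1}}(0)-p_m>p_{m+1}.
\]
The last step uses $\theta_m+\theta_{m+1}>0$. It follows that $\rho_+\ge p_{m+1}/q_{m+1}$.

For $\Omega\in[\Omega_*,\Omega_2]$ the rotation interval thus contains $[\rho,p_{m+1}/q_{m+1}]$. This interval has length $\asymp q_N^{-2}$ and contains $p_{m+3}/q_{m+3}$ in its interior, so $h\ge\ln3/q_{m+3}$. For $\Omega\le\Omega_*$ the same argument applies to $F_-$ with $m$ odd. Finally, Proposition~2 with $P/Q=p_{m+3}/q_{m+3}$, $m$ even, gives the invariant measure and the lower bound on $\Lambda$. All the indices used are within $C$ of $N$, so Eq.~(\ref{law}) follows.

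\emph{The power law.} Suppose that $\rho$ is a quadratic irrational, so that its continued fraction is eventually periodic. Apply the convergence theorem (b) of Sec.~III to two renormalizations of $f$ one period apart. It shows that $\ell_{n+1}(f)/\ell_n(f)$ approaches a periodic sequence exponentially fast. Hence $\ell_n(f)\asymp\alpha^{-n}$ and $q_n\asymp\gamma^n$ for some $\alpha,\gamma>1$, with constants now depending on $\rho$. Equation~(\ref{law}) becomes
\begin{equation}
K-1\asymp\alpha^{-2N},\qquad
\Lambda\asymp h\asymp(K-1)^\nu,\qquad
\nu=\frac{\ln\gamma}{2\ln\alpha},
\label{power}
\end{equation}
and $\rho_+-\rho_-\asymp(K-1)^{2\nu}$. This is the quasi-periodic Huberman-Rudnick law. The time $q_n$ takes the place of $s2^n$, and $\alpha^2$ takes the place of $\delta$. With Shenker's value of $\alpha$, the golden mean has $\nu\approx0.949$.

\section{Robustness of the critical length scales}

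We now prove Proposition~1, using two known theorems.

(a) \emph{Herman-\'Swi\c atek theorem} \cite{Swiatek,Herman}. A circle homeomorphism satisfies the cross-ratio inequality with constant $C_*$ if the product of its cross-ratio distortions, over any family of intervals covering each point at most $k$ times, is at most $C_*^k$. The map $f$ satisfies such an inequality. If a homeomorphism satisfies it and its winding number has partial quotients at most $A$, then it is conjugate to the rotation by a quasisymmetric map whose constant depends only on $C_*$ and $A$.

(b) \emph{Convergence of renormalization} (Ref.~\cite{dFdM}; we use the form in Theorem~2.8 of Ref.~\cite{GMM}). The renormalization of a critical circle map $G$ at level $m$ is the rescaled commuting pair formed by $G^{q_{m+1}}-p_{m+1}$ on $[0,G^{q_m}(0)-p_m]$ and $G^{q_m}-p_m$ on $[G^{q_{m+1}}(0)-p_{m+1},0]$. Suppose that two real-analytic cubic critical pairs have the same irrational winding number and lie in a $C^\omega$-compact set $\mathcal K$ of such pairs. After $j$ further renormalizations, their distance is at most $C(\mathcal K)\mu^j$, with a universal $\mu<1$. This distance bounds the difference of their interval length ratios.

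Any $H\in\mathcal C$ equals $\Theta\circ f$, where $\ln\Theta'$ has bounded variation. The map $\Theta$ changes the logarithm of a cross-ratio by at most twice the variation of $\ln\Theta'$ over the interval concerned. So (a) applies uniformly on $\mathcal C$. If $H$ has winding number $\rho$, there is a homeomorphism $\varphi$ with $\varphi(0)=0$ and $H(\varphi(\theta))=\varphi(\theta+\rho)$ such that
\begin{equation}
\frac1C\left(\frac{|J'|}{|J|}\right)^{1/\kappa}\le\frac{|\varphi(J')|}{|\varphi(J)|}
\le C\left(\frac{|J'|}{|J|}\right)^{\kappa}
\label{qs}
\end{equation}
for all intervals $J'\subset J$, where $\kappa=\kappa(A)\in(0,1)$. In particular,
\begin{equation}
\beta_k(H):=\frac{\ell_{k+1}(H)}{\ell_k(H)}\asymp1,\qquad
\frac{\ell_n(H)}{\ell_k(H)}\le C\,2^{-\kappa(n-k)/2}\quad(n\ge k).
\label{geom}
\end{equation}

We also use a standard fact about the Schwarzian derivative $\mathcal S$ \cite{dMvS}. If $\chi$ is an increasing inverse branch, on an interval $W$, of a map with negative Schwarzian, then $(\chi')^{-1/2}$ is concave. Hence $\chi'$ attains its maximum on any closed subinterval at an endpoint, and the Koebe estimate holds:
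\begin{equation}
|\chi''(x)/\chi'(x)|\le 2/\operatorname{dist}(x,\partial W).
\label{koebe}
\end{equation}

A model $H$ is not analytic, so (b) does not apply to it. We shadow it at each scale by an analytic critical map. This strategy is taken from Refs.~\cite{GM,GMM}; in our case the shadowing map can be written down explicitly.

\emph{Step 1: an analytic critical map close to $H$.} Fix an integer $L\ge2$ with $\kappa^2(2L+3)\ge3$. Let $m\ge2$ and $r=\ell_m(H)$, and suppose that $\eta=\varepsilon/r^2$ is below a small constant. Put $\sigma=r^{-1}\sin\pi x$ and
\[
G_t(x)=F(x)+\frac{\varepsilon}{2\pi}\,\frac{\sin2\pi x}{1+\sigma^{2L+2}}+\frac{t}{1+\sigma^{2L}} .
\]
On $Z$ we have $|F-H|\le C\varepsilon^{3/2}$ and $|\sigma|\le1$, while $F=H$ elsewhere. Therefore $|G_0-H|\le C_0\varepsilon r/(1+\sigma^{2L})$, and $G_{-C_0\varepsilon r}\le H\le G_{C_0\varepsilon r}$. Differentiation gives $G_t'=w\sin^2\pi x$ with
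\[
w=2-\eta\left[\frac{\sigma^{2L}\cos2\pi x}{1+\sigma^{2L+2}}
+\frac{(2L+2)\sigma^{2L}\cos^2\pi x}{(1+\sigma^{2L+2})^2}\right]
-\frac{2\pi Lt}{r^3}\,\frac{\sigma^{2L-3}\cos\pi x}{(1+\sigma^{2L})^2}.
\]

The rational functions of $\sigma$ here have no real poles and vanish at infinity. So for $|t|\le C_0\varepsilon r$, the variation of $w$ is $O(\eta)$. Also $w=2+O(\eta)$ on the complex discs $|z-x|\le\delta_0\max(\|x\|,r)$, where $x$ is real and $\delta_0$ is a small constant. Thus $G_t\in\mathcal C$ is an analytic cubic critical circle map. Choose $t$ so that $G=G_t$ has winding number $\rho$. Then
\begin{equation}
|G-H|\le\frac{C\eta r^3}{1+\sigma^{2L}} .
\label{close}
\end{equation}
Cauchy's estimates for $w$ give
\[
\mathcal SG=-2\pi^2\,\frac{1+\cos^2\pi x}{\sin^2\pi x}+O\!\left(\frac{\eta}{\|x\|^2}\right).
\]
So $\mathcal SG<0$ on $\mathbb R\setminus\mathbb Z$. They also give $|\mathcal SG(z)|\le C/\|x\|^2$ for $|z-x|\le\delta_0\|x\|/2$.

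\emph{Step 2: comparison of $G$ with $H$.} Let $\varphi$ be the conjugacy of $H$, and write $\varphi^{-1}G\varphi(\theta)=\theta+\rho+e(\theta)$. For $|\theta|\le1/2$ put
\[
u=|\theta_m|,\qquad R=\max(|\theta|,u),\qquad X=|\varphi([-R,R])| .
\]
By Eq.~(\ref{qs}), $X\asymp\max(\|\varphi(\theta)\|,r)$ and $r/X\le C(u/R)^\kappa$. Since $H\in\mathcal C$, the interval $\varphi([\rho-R,\rho+R])=H\varphi([-R,R])$ has length $\asymp X^3$. Relative to this length, the error (\ref{close}) at $\varphi(\theta)$ is at most $C\eta(r/X)^{2L+3}$. Using Eq.~(\ref{qs}) again, we obtain
\begin{equation}
|e(\theta)|\le C\eta^\kappa R\,(u/R)^{\kappa^2(2L+3)}\le C\eta^\kappa u\,(u/R)^2 .
\label{err}
\end{equation}

Any $q_m$ consecutive points $l\rho$ are $u$-separated mod 1, so the sum of $(u/R)^2$ over them is at most $C$. This remains true if each point is moved by at most $u$. By induction on $i$,
\[
|\varphi^{-1}G^i(0)-i\rho|\le C\eta^\kappa u\lceil i/q_m\rceil
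\]
as long as the right side is at most $u$. Put $\zeta=\eta^\kappa(A+1)^{2j}$. For $i\le q_{m+j+1}$ the right side is at most $C\zeta|\theta_{m+j+1}|$. If $\zeta$ is below a small constant, Eq.~(\ref{qs}) therefore gives $\ell_k(G)=\ell_k(H)[1+O(\zeta^\kappa)]$ for $k=m+j$ and $k=m+j+1$. In particular $\ell_m(G)\asymp r$, and
\begin{equation}
|\beta_{m+j}(G)-\beta_{m+j}(H)|\le C\zeta^\kappa .
\label{GH}
\end{equation}

\emph{Step 3: comparison of $G$ with $f$.} We show that the level-$m$ renormalization of $G$ lies in a $C^\omega$-compact set depending only on $A$. Let $\tilde\varphi$ be the conjugacy of $G$. Let $(p,q,\theta)$ be either $(p_{m+1},q_{m+1},\theta_m)$ or $(p_m,q_m,\theta_{m+1})$, and put $I=\tilde\varphi([0,\theta])$.

For $0<l<q$, the intervals $[0,\theta]+l\rho$ are disjoint mod 1 and contain no integer. By Eq.~(\ref{cf}), they stay at distance at least $u/C$ from $\mathbb Z$. Enlarge $[0,\theta]$ on both sides by a small fixed multiple of $u$, translate it by $l\rho$, and call its $\tilde\varphi$-image $J_l$. Then $J_{l+1}=G(J_l)$, $|J_1|\asymp r^3$ and $|J_q|\asymp r$. With $d_l=\operatorname{dist}(J_l,\mathbb Z)$, we have
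\begin{equation}
\sum_{0<l<q}\left(|J_l|/d_l\right)^2\le C .
\label{sq}
\end{equation}
To see this, group the intervals according to the dyadic size $2^iu$ of their distance from $\mathbb Z$ in the rotation coordinate. Within a group, Eq.~(\ref{qs}) shows that each ratio $|J_l|/d_l$ is at most $C2^{-\kappa i}$. The ratios in a group sum to at most $C$, because the intervals have bounded overlap.

By Eq.~(\ref{qs}), $G^{l+1}(I)$ has definite space on both sides in $J_{l+1}$. For $x\in G(I)$ and $0\le l<q$, Eq.~(\ref{koebe}) then gives
\[
(G^l)'(x)\asymp|J_{l+1}|/r^3,\qquad |D_l(x)|\le C_1/r^3,\qquad D_l:=(G^l)''/(G^l)' .
\]

We claim that $G^l$ is holomorphic on the disc $|z-x|<\delta_1r^3$ and satisfies $|(G^l)'(z)/(G^l)'(x)-1|\le1/2$ there, for a small constant $\delta_1$. Suppose this holds for all indices below $l$. The corresponding images of the disc then lie where Step~1 bounds $\mathcal SG$ and where $G'\ne0$. The chain rule and Eq.~(\ref{sq}) give $|\mathcal SG^l|\le C/r^6$, with $C$ independent of $\delta_1$. Integrating $D_l'=\mathcal SG^l+D_l^2/2$ along radii gives $|D_l|\le2C_1/r^3$ if $\delta_1$ is small. A second integration proves the claim for $l$.

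Consequently $z\mapsto[G^q(rz)-p]/r$ is holomorphic and bounded on a complex neighborhood of $I/r$ of fixed size, and its derivative has modulus $\asymp|z|^2$ there. Both intervals of the pair have length $\asymp r$, and $|G^{q_m+q_{m+1}}(0)-p_m-p_{m+1}|\asymp r$. By Montel's theorem, the closure of this family of pairs is a $C^\omega$-compact set of cubic critical commuting pairs. The argument also covers $f$, which is the case $\varepsilon=t=0$. Theorem (b) now gives
\begin{equation}
|\beta_{m+j}(G)-\beta_{m+j}(f)|\le C\mu^j .
\label{Gf}
\end{equation}

\emph{Step 4: summation over scales.} Let $n$ be the largest index with $\ell_n(H)\ge\sqrt\varepsilon$, so that $\ell_n(H)\asymp\sqrt\varepsilon$. Choose $\tau>0$ with $(A+1)^{2\tau}\le2^{\kappa^2/2}$. For $2\le k<n$ put
\[
j=\min\{k-2,\lfloor\tau(n-k)\rfloor\},\qquad m=k-j .
\]
By Eq.~(\ref{geom}), $\eta\le C2^{-\kappa(n-k)}$ and $\zeta\le C2^{-\kappa^2(n-k)/2}$. Steps 1--3 therefore apply except for a bounded number of $k$, and Eqs.~(\ref{GH}) and (\ref{Gf}) give
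\[
|\beta_k(H)-\beta_k(f)|\le C\left[\mu^k+\mu^{\tau(n-k)}+2^{-\kappa^3(n-k)/2}\right].
\]
The sum over $k$ is bounded independently of $n$, and all the $\beta_k$ are $\asymp1$. Hence $\ell_n(f)\asymp\ell_n(H)\asymp\sqrt\varepsilon$. Equation~(\ref{geom}) gives $|n-N|\le C$, and then, since $b\asymp\sqrt\varepsilon$, all of Proposition~1.

\section{Chaotic attractors on the envelope}

We now prove Proposition~2 by constructing a return map that is close to the fully chaotic logistic map. All constants in this section are absolute, and none depends on $M$. The map $F$ has negative Schwarzian, since
\[
F'F'''-\tfrac32F''^2=4\pi^2K\left(\cos2\pi x-K-\tfrac K2\sin^22\pi x\right)<0 .
\]

\emph{Step 1: an inverse branch of period $Q$.} The map $F_+$ equals $y_+$ on $V=[-c,b]$ and equals $F$ outside $V+\mathbb Z$. The point $v=F_+^Q(V)-P$ increases continuously with $\Omega$. Since $\rho_+(\Omega_1)<P/Q<\rho_+(\Omega_2)$, it lies to the left of $V$ at $\Omega_1$ and to the right of $V$ at $\Omega_2$. We restrict $\Omega$ to the range in which $v$ runs from $-c$ to $b$.

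In this range $v$ is periodic for $F_+$ with winding number $P/Q$. Its orbit, taken with all integer translates, meets $V$ only at $v$. The neighbors $z_\pm$ of $v$ on this orbit depend continuously on $\Omega$ and satisfy $b-1<z_-<-c$ and $b<z_+<1-c$.

For $2\le j\le Q$, the open interval between the neighbors of $F_+^j(v)$ contains no point of $y_++\mathbb Z$. It can therefore be pulled back by the diffeomorphism $F:(b,1-c)\to(y_+,y_++1)$, up to an integer translation. Doing this $Q-1$ times gives an increasing branch
\[
g:(z_-,z_+)\to(F(z_-),F(z_+)),\qquad F^{Q-1}\circ g=\mathrm{id}+P,\qquad g(v)=y_+ .
\]

Put $\omega=\max(z_-,-b)$ and $d=-c-\omega$, so that $0<d\le b-c$. We claim that
\begin{equation}
g>F(\omega)\ge y_-\quad\text{on }(\omega,z_+).
\label{cover}
\end{equation}
This is clear if $\omega=z_-$. Otherwise, its failure would mean $g(-b)<y_-$, and hence $F^Q(U)-P\subset U$. Every orbit meeting $U+\mathbb Z$ would then have winding number $P/Q$. So would every other orbit, since it is an orbit of $F_+$. This contradicts $\Omega\in\mathcal T(\varepsilon)$.

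By Eq.~(\ref{cover}), the map $\iota=(F|_{(c,1-c)})^{-1}\circ g$ is an increasing inverse branch of $F^Q-P$. It sends $(\omega,z_+)$ into $(c,z_+)$, so it can be iterated, and $\iota(v)=b$. Put $x_j=\iota^j(\omega)$, extending $\iota$ to $\omega$ by continuity, and let $\Delta_j=x_{j+1}-x_j>0$. Since $b<3c$, the interval $W=(-c-d,-c+d)$ lies in $(x_0,x_1)$.

When $v=-c$, it lies to the left of $\iota^M(W)$. When $v=b$, it is fixed by $\iota$ and lies to the right of $\iota^M(W)$. We may therefore restrict $\Omega$ further, to an interval on which $v=\iota^M(\xi)$ and $\xi$ moves continuously within $[-c,-c+d/2]$ from one end to the other. Then $x_{M+1}<b<x_{M+2}$.

\emph{Step 2: a contraction independent of $Q$ and $\varepsilon$.} We have $\Delta_1<b-c<2c\le\Delta_0$, so $\iota'<1$ somewhere in $(x_0,x_1)$. For each $j\ge1$, $\iota'<1$ also somewhere in $(x_j,z_+)$, because $\iota(x_j)>x_j$ and $\iota<z_+$. By the maximum property of $\iota'$, it follows that $\iota'<1$ on $[x_1,x_j]$. The $\Delta_j$ therefore decrease, and
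\[
\Delta_{M+1}\le(b-x_1)/M .
\]
Convexity of $F$ on $[c,b]$, Eq.~(\ref{cover}) and $F'(-c)=0$ give
\[
\frac{\varepsilon}{C}\,(b-x_1)\le F(b)-F(x_1)\le F(-c)-F(\omega)\le C\sqrt\varepsilon\,d^2 .
\]

Let $T=(M+1)Q$ and $\chi=F\circ\iota^{M+1}=g\circ\iota^M$. This is an inverse branch of $F^{T-1}-(M+1)P$ on $W$, with $\chi(\xi)=y_+$. Since $x_{M+2}<2b$ and $F'\le C\varepsilon$ on $Z$, the last two estimates give $|\chi(W)|\le C\sqrt\varepsilon\,d^2/M$. By Eq.~(\ref{koebe}) and $|F''(-c)|\asymp\sqrt\varepsilon$,
\begin{equation}
s_0:=\frac{2\chi'(-c)}{|F''(-c)|}\le\frac{Cd}{M}.
\label{small}
\end{equation}

\emph{Step 3: the return map.} Write $x=-c+s_0u$. For $|u|\le20$ and large $M$, Eqs.~(\ref{koebe}) and (\ref{small}), with Taylor's formula, give
\[
\chi'(x)=\chi'(-c)[1+O(1/M)],\qquad F'(x)=F''(-c)\,s_0u\,[1+O(1/M)].
\]
Let $\Psi$ be the map $\chi^{-1}\circ F=F^T-(M+1)P$ in the coordinate $u$. Its critical value $u_0=(\xi+c)/s_0$ runs from $0$ to at least $M/C$. For large $M$ it therefore crosses $[3/2,5/2]$. During this crossing, $\Psi$ is defined for $|u|\le4$, and
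\begin{equation}
\Psi(0)=u_0,\qquad\Psi'(u)=-2u\,[1+O(1/M)] .
\label{quad}
\end{equation}
With $u_1=\Psi(u_0)$, it follows that $\Psi(u_1)-u_1=u_0^3(2-u_0)+O(1/M)$. This changes sign, so at some $\Omega$ we have $\Psi(u_1)=u_1$, with $u_0=2+O(1/M)$ and $u_1=-2+O(1/M)$. At this parameter $\Psi$ maps both $[u_1,0]$ and $[0,u_0]$ onto $[u_1,u_0]$.

\emph{Step 4: the Lyapunov exponent.} Integrating Eq.~(\ref{quad}) gives
\begin{align*}
u_0-\Psi(u)&=u^2\,[1+O(1/M)],\\
\Psi(u)-u_1&=(u-u_1)(u_0-u)\,[1+O(1/M)].
\end{align*}
Pass to the Ulam-von Neumann coordinate $\vartheta$, defined by $d\vartheta=du/\sqrt{(u-u_1)(u_0-u)}$. In it, $\Psi$ has two full branches, analytic up to their endpoints, with slopes of modulus $2+O(1/M)$. Fix $M$ so large that all the preceding estimates apply and these moduli exceed $e^{1/2}$.

Such an expanding map has an ergodic invariant measure whose density is bounded above and away from zero \cite{dMvS}. Its Lyapunov exponent is at least $1/2$. The change of coordinate does not affect the exponent, because $\ln(d\vartheta/du)$ is integrable. Averaging this measure over $T$ iterates of $F$ gives an ergodic absolutely continuous invariant measure of $F$ with exponent at least $1/(2T)$. This proves Proposition~2 and completes the proof of the Theorem.

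\section{Conclusions}

We have obtained three results. (i)~The Huberman-Rudnick law, which Ref.~\cite{AT} carried to the periodic windows of the logistic map, extends to the quasi-periodic route in the form of Eqs.~(\ref{law}) and (\ref{power}). The exponent is the one suggested by the renormalization theory of Refs.~\cite{FKS,ORSS}, and it is now proved with matching bounds. (ii)~The entropy and the width of the rotation interval obey the law at every point of the tongue. The constants in Eq.~(\ref{law}) are uniform over all winding numbers with a given bound on the partial quotients. (iii)~At every small distance from the threshold, the envelope is reached, up to a constant factor, on a set of initial conditions of positive measure.

We have determined orders of magnitude and not amplitudes, and we make no claim about the $q$-Gaussian distributions also discussed in Ref.~\cite{AT}. The construction of Sec.~IV does not use bounded type. To treat all irrational winding numbers, it remains to extend the comparison of length scales in Sec.~III to unbounded partial quotients.

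\end{document}
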